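\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Sing}{Sing}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[The $L^p$-Dolbeault lemma on singular spaces]
{The $L^p$-Dolbeault lemma for pluricanonical forms\\ on spaces with arbitrary singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K$ be the canonical bundle of the regular part of a reduced complex space. We determine all pairs $(m,p)$ for which the $\dbar$-equation with values in $K^m$ is locally solvable in $L^p$ at every singularity. They are the pair $(1,2)$ of Pardon and Stern, and the pairs with $m\geq2$ and $4/3\leq p\leq2$. For these pairs the $L^p$-forms resolve a coherent sheaf, and the equation can be solved on all subvarieties of a ball with a constant independent of the subvariety. The method also yields an $L^p$-Dolbeault lemma for untwisted forms on the Nash blow-up, and a dimension-free vanishing theorem for projective manifolds.
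\end{abstract}

\maketitle

\section{Introduction}

On a complex manifold the $\dbar$-equation $\omega=\dbar\lambda$ is locally solvable in every $L^p$-space, so that $L^p$-forms compute coherent cohomology. At a singular point there are usually obstructions. The basic exception was found by Pardon and Stern \cite{PS}: square-integrable forms with values in the canonical bundle satisfy the Dolbeault lemma, whatever the singularities are. Ruppenthal extended this to semi-positive twists \cite[Theorem~3.1]{Ru2}, and much of the $L^2$-theory on singular spaces rests on it; see \cite{OV,Ru2}.

Work on $p\neq2$ has concentrated on special singularities. Ruppenthal and Zeron \cite{RZ} gave an integration formula for compactly supported forms on weighted homogeneous varieties, and studied its $L^p$-estimates on cones. Ruppenthal \cite{Ru1} described $L^p$-obstructions on cones with an isolated singularity. The Koppelman operators of Andersson and Samuelsson \cite{AS} have been estimated on cones over smooth complete intersections \cite{LR} and on canonical surfaces \cite{ALRSW}. Our objective is to decide for which exponents, and for which powers of the canonical bundle, there are no obstructions at any singularity.

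A Hermitian complex space is a reduced paracompact complex space $\Sigma$ of pure dimension $d\geq1$, with a metric on its regular part $\Sigma^*$ which is, near each point of $\Sigma$, the restriction of a smooth Hermitian metric under an embedding. Subvarieties of open sets in $\cc^n$ carry the Euclidean metric, normalised by $|dz_j|=1$. The bundle $K=\Lambda^{d,0}T^*\Sigma^*$ has the induced metric, and $L^p$-norms are taken with the induced volume element $dV_\Sigma$. The operator $\dbar$ acts on distributions on $\Sigma^*$, with no condition along the singular set. We write $p'$ for the exponent conjugate to $p$.

\begin{definition}\label{def}
Let $m\in\zz$ and $1\leq p\leq\infty$. For $U\subset\Sigma$ open, $\cL^q_{m,p}(U)$ is the space of $K^m$-valued $(0,q)$-forms $\omega$ on $U\cap\Sigma^*$ such that $\omega$ and $\dbar\omega$ are in $L^p(C\cap\Sigma^*)$ for all compact $C\subset U$. The holomorphic sections in $\cL^0_{m,p}$ form the sheaf $\cK_{m,p}$. We say that the \textbf{$L^p$-Dolbeault lemma holds for $K^m$} on $\Sigma$ if the following sequence of sheaves is exact:
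\begin{equation}\label{complex}
0\to\cK_{m,p}\to\cL^0_{m,p}\xrightarrow{\dbar}\cL^1_{m,p}
\xrightarrow{\dbar}\cdots\xrightarrow{\dbar}\cL^d_{m,p}\to0.
\end{equation}
\end{definition}

\begin{theorem}[\textbf{Main}]\label{main}
The $L^p$-Dolbeault lemma holds for $K^m$ on every Hermitian complex space if and only if
\begin{equation}\label{range}
m=1\ \hbox{ and }\ p=2,\qquad\hbox{or}\qquad
m\geq2\ \hbox{ and }\ \tfrac43\leq p\leq2.
\end{equation}
In these cases \eqref{complex} is a fine resolution of a coherent sheaf. For compact $\Sigma$, the cohomology of the $L^p$-forms is therefore finite dimensional, and
$$H^{0,q}_{(p)}(\Sigma^*,K^m)\,\cong\,H^q(\Sigma,\cK_{m,p}).$$
If $\Sigma$ is normal, the same conclusions hold for $m\geq3$ and $1<p\leq2$. For each pair outside \eqref{range}, exactness fails at the origin of some weighted homogeneous variety.
\end{theorem}

The cases with $p=2$ in \eqref{range} are those of \cite{PS,Ru2}. We prove Theorem~\ref{main} in Section~\ref{section:main}, where $\cK_{m,p}$ is also computed on a resolution of singularities. The positive part comes from the following global estimate. It needs neither compact support nor homogeneity, and its constant does not depend on the degree or on the singularities of the variety.

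\begin{theorem}[\textbf{$L^p$-Estimates}]\label{estimates}
Let $\Sigma$ be a closed subvariety of pure dimension $d$ in a pseudoconvex open subset $\Omega$ of a ball $B_R\subset\cc^n$ of radius $R$. Let $1<p\leq2$, let $m\geq\frac4p-1$ be an integer, and suppose that $p\geq\frac43$ or that $\Sigma$ is normal. For every $\dbar$-closed form $\omega\in L^p_{0,q}(\Sigma^*,K^m)$ with $q\geq1$, there is a solution of $\omega=\dbar\lambda$ on $\Sigma^*$ such that
\begin{equation}\label{bound}
\|\lambda\|_p\,\leq\,\gamma^{(2-p)/p}\,R\,\sqrt{\frac{e\,p'}{2q}}\;\|\omega\|_p.
\end{equation}
The constant $\gamma$ depends only on $n$ and $d$.
\end{theorem}

For a reduced complete intersection $f_1=\dots=f_{n-d}=0$ this is a statement about scalar forms. Indeed, $K$ is trivialised by the residue form, whose norm is $1/J$ with $J=|df_1\wedge\dots\wedge df_{n-d}|$. The case $m=2$ thus solves the scalar equation in $L^p(J^{-2p}dV_\Sigma)$ for $\frac43\leq p\leq2$. This may be compared with the $L^2$-results of \cite{FOV} for forms vanishing to high order on the singular set.

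The proof of Theorem~\ref{estimates} has two parts. In Section~\ref{section:kahler} we apply a nonlinear Bochner--Kodaira identity to an $L^{p'}$-minimiser, and get an $L^p$-version of the theorem of H\"ormander and Demailly \cite{Ho,De}. Its curvature condition contains an extra term, which has the favourable sign for induced metrics. The range $1<p\leq2$ already occurs in the weighted estimates of Forn{\ae}ss and Sibony in one variable \cite{FS}; see also \cite{Be}. Li \cite{Li} obtained $L^p$-estimates on complete K\"ahler manifolds by heat semigroup methods, under different curvature hypotheses. The use of such minimisers comes from nonlinear Hodge theory \cite{Uh}.

The manifold $\Sigma^*$ is in general not Stein, and the complete metrics used in the $L^2$-theory do not preserve the sign of the extra term. In Section~\ref{section:singular} we therefore remove the polar variety of a random linear projection, which leaves a Stein manifold. We then use the positivity of $K$ to prevent the solution from having poles along that variety. This is the source of the condition $m\geq\frac4p-1$.

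Section~\ref{final} contains two further applications: a Dolbeault lemma for untwisted forms of every bidegree on the Nash blow-up, and the vanishing of $H^q(X,2K_X+(q+2)H)$ for $q\geq1$ and $H$ very ample on a projective manifold. Our method gives no integral kernel. We do not compute the obstructions outside \eqref{range}, nor do we decide the optimal range within the class of normal spaces.

\section{Proof of Main Theorem}\label{section:main}

We assume Theorem~\ref{estimates} in this section. Throughout the paper, $\theta$ is a smooth non-decreasing function equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$.

Each point of $\Sigma$ has arbitrarily small neighbourhoods which embed as closed subvarieties of balls, and on which the metric is comparable to the Euclidean one. So Theorem~\ref{estimates} gives the exactness of \eqref{complex} in all the asserted cases. The sheaves $\cL^q_{m,p}$ are fine, because restrictions of ambient smooth functions have locally bounded differentials.

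Coherence is a local matter. By Hironaka's theorems there is a resolution $\varpi:\widetilde\Sigma\to\Sigma$, biholomorphic over $\Sigma^*$, such that $\varpi^{-1}(\Sing\Sigma)=\bigcup E_i$ has simple normal crossings and the ambient holomorphic $d$-forms generate an invertible sheaf $\cO(K_{\widetilde\Sigma}-\sum e_iE_i)$. In coordinates $x$ adapted to the $E_i$, put $|x^e|=\prod|x_i|^{e_i}$. The form $dx=dx_1\wedge\dots\wedge dx_d$ has norm comparable to $|x^e|^{-1}$, and $dV_\Sigma$ is comparable to $|x^e|^2$ times Lebesgue measure. Hence $f\,(dx)^m$ is in $L^p$, for $p<\infty$, exactly when $|f|^p|x^e|^{2-mp}$ is integrable. Expanding $f$ in a Laurent series gives
\begin{equation}\label{sheaf}
\cK_{m,p}=\varpi_*\cO\Big(mK_{\widetilde\Sigma}-\sum a_iE_i\Big),\qquad
a_i=\Big\lfloor me_i-\frac{2(e_i+1)}p\Big\rfloor+1.
\end{equation}
This sheaf is coherent by Grauert's theorem, and the statements on cohomology follow.

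It remains to exclude the pairs outside \eqref{range}. Each of them belongs to one of the three cases below. Let $b$ be the Bochner--Martinelli $(0,d-1)$-form on $\cc^d\setminus\{0\}$. It is closed, $|b|\lesssim|x|^{1-2d}$, the form $b\wedge dx$ is invariant under dilations, and we normalise it so that
\begin{equation}\label{BM}
\int\dbar\rho\wedge b\wedge dx=1
\end{equation}
for each test function $\rho$ equal to $1$ near the origin.

\smallskip\noindent\textbf{Case $p<4/3$.}
Let $\Sigma=(\cc^2\times0)\cup(0\times\cc^2)$. Take $\omega=b\otimes(dx)^m$ on the first plane and $\omega=0$ on the second. This form is in $L^p$ near $0$, and by \eqref{BM} it is not exact on any punctured neighbourhood of $0$.

\smallskip\noindent\textbf{Case $m<2/p$.}
We use an obstruction of the kind studied in \cite{Ru1}. Choose $d\geq2$ with $md+1<2d/p$, and let $\Sigma$ be the cone over a projective abelian variety $A$ of dimension $d-1$. There is a nowhere zero, $\cc^*$-invariant holomorphic $d$-form $\tau$ on $\Sigma^*$, whose contraction with the Euler field is the pull-back of a holomorphic volume form of $A$. Let $\alpha$ be the pull-back of a non-zero constant $(0,1)$-form on $A$. By homogeneity, $\omega=\alpha\otimes\tau^m$ satisfies $|\omega|\lesssim|z|^{-md-1}$, so it is in $L^p$ near $0$.

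If $\omega$ were exact on a punctured ball, we would have $\alpha=\dbar u$ there, with $u$ smooth. After averaging over the circle, $u$ is holomorphic and rotation invariant on each punctured line, hence constant on it. So $u$ descends to $A$. This is impossible, as non-zero constant forms on $A$ are not $\dbar$-exact.

\smallskip\noindent\textbf{Case $p>2$ and $m\geq0$.}
Choose positive integers $\ell$ and $a$ such that
$$a\,(1-2/p-1/\ell)>3.$$
Let $d$ be the largest integer with $2d/p'<2a+3$, so that $2d/p'\geq2a+1$. Put $k=\ell(2a+2)$ and
$$\Sigma=\{(x,y)\in\cc^d\times\cc:\ y^\ell=P(x)\},\qquad P=x_1^k+\dots+x_d^k.$$
This is a normal weighted homogeneous hypersurface with an isolated singularity. The closed form $\omega=y\,b\otimes(dx)^m$ satisfies $|\omega|\lesssim|x|^{2a+3-2d}$. The volume of $\Sigma\cap\{|x|<r\}$ is $O(r^{2d})$, so $\omega$ is in $L^p$ near $0$.

Suppose that $\omega=\dbar\lambda$ with $\lambda\in L^p$ near $0$. Over $\{P\neq0\}$, let $\lambda_0$ be the average of $\lambda/(y\,(dx)^m)$ over the $\ell$ sheets. Then $\dbar\lambda_0=b$. On
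$$G_r=\{r\leq|x|\leq2r,\ |P|\geq r^{k+a}\}$$
the branches $y=P^{1/\ell}$ satisfy
\begin{equation}\label{flat}
|\nabla y|\lesssim r^{a+1}\qquad\hbox{and}\qquad|\nabla^2y|\lesssim1.
\end{equation}
Hence the Euclidean norm of $|P|^{1/\ell}\lambda_0$ in $L^p(G_r)$ stays bounded as $r\to0$. Take $\rho$ as in \eqref{BM} with $d\rho$ supported in $\{1\leq|x|\leq2\}$, and put $\rho_r(x)=\rho(x/r)$ and $\chi_r=\theta(|P|/r^{k+a})$. Then
$$\int\chi_r\,\dbar\rho_r\wedge b\wedge dx
=\pm\int\dbar\chi_r\wedge\dbar\rho_r\wedge\lambda_0\wedge dx.$$
Rescaling shows that the left side tends to $1$. The integrand on the right is supported in $G_r\cap\{|P|\leq2r^{k+a}\}$, which has volume $O(r^{2d+2a})$. On this set
$$|d\chi_r|\,|d\rho_r|\,|P|^{-1/\ell}\lesssim r^{-3a-4-a/\ell}.$$
By H\"older's inequality the right side is $O(r^c)$, where
$$c=(2d/p'-2a-4)+a\,(1-2/p-1/\ell)>0.$$
This contradiction completes the proof of Theorem~\ref{main}.\qed

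\section{$L^p$-Estimates on K\"ahler Manifolds}\label{section:kahler}

Let $(Y,g)$ be a K\"ahler manifold of dimension $d$, and $(F,h)$ a holomorphic line bundle with a smooth Hermitian metric. We write $\Theta_{j\bar k}=-\partial_j\partial_{\bar k}\log h$ and $\Ric_{j\bar k}=-\partial_j\partial_{\bar k}\log\det g$. The curvature tensor $R_{j\bar kl\bar r}$ has trace $\Ric$, so that $R_{j\bar jl\bar l}\leq0$ for a metric induced by a holomorphic immersion into $\cc^n$. The formal adjoint of $\dbar$ is denoted by $\vartheta$. We fix $1<p\leq2$ and $1\leq q\leq d$, and put
$$s=1-p/2.$$

\begin{theorem}\label{kahler}
Suppose that $g$ is complete and that, for a constant $\kappa>0$,
\begin{equation}\label{curv}
\sum_jt_j\Big(\frac p2\,\Theta_{j\bar j}+\Ric_{j\bar j}\Big)
-s\sum_{j,l}t_jt_l\,R_{j\bar jl\bar l}\,\geq\,\kappa
\end{equation}
in every unitary frame and for all $t_1,\dots,t_d\in[0,1]$ with sum $q$. For every $\dbar$-closed $\omega\in L^p_{0,q}(Y,F)$ there is a solution of $\omega=\dbar\lambda$ with
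$$\|\lambda\|_p\leq\sqrt{\frac{p\,p'}{4\kappa}}\;\|\omega\|_p.$$
\end{theorem}

We need a pointwise inequality and a regularity lemma. For a smooth $F$-valued $(0,q)$-form $w$, define on the set $\{w\neq0\}$
\begin{gather*}
\mu=|w|^{p-2},\qquad M=(M_k)=(\nabla_{\bar k}w),\qquad D=-\mu^{-1}\vartheta(\mu w),\\
Q=(p-1)|M|^2-(2-p)|M|\,\big(|D|+|\dbar w|\big)-|D|^2-|\dbar w|^2.
\end{gather*}

\begin{lemma}\label{bochner}
If \eqref{curv} holds, there is a smooth real vector field $Z$ on $\{w\neq0\}$ such that
$$\dv Z\geq\kappa|w|^p+\mu Q\qquad\hbox{and}\qquad|Z|\leq C\mu|w|\,(|M|+|D|),$$
where $C$ depends only on $d$.
\end{lemma}

\begin{proof}
We compute at the centre of normal coordinates. Inner products are linear in the first variable. Let $\varepsilon_k$ be exterior multiplication by $d\overline{z_k}$ and $\iota_k$ its adjoint, so that $\iota_j\varepsilon_k+\varepsilon_k\iota_j=\delta_{jk}$. Put $\nabla'_j=\nabla_j+\partial_j\log\mu$. Then $\dbar w=\sum\varepsilon_kM_k$ and $D=\sum\iota_j\nabla'_jw$. Set
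$$A_j=\nabla_jw,\quad\alpha_j=\frac{\la A_j,w\ra}{|w|^2},\quad
\beta_k=\frac{\la M_k,w\ra}{|w|^2},\quad W_{jk}=\la\iota_jw,\iota_kw\ra.$$
The following contractions define global vector fields:
$$P_1=\mu\sum_k\la D,\iota_kw\ra\partial_{\bar k},\quad
P_2=\mu\sum_{j,k}\la\iota_jM_k,\iota_kw\ra\partial_j,\quad
P_3=\mu\sum_{j,k}W_{jk}\beta_k\partial_j.$$
We take $Z=\re(P_2-P_1-2sP_3)$. It satisfies the stated bound.

The commutator $\mathcal{R}_{j\bar k}=[\nabla_j,\nabla_{\bar k}]$ equals $\Theta_{j\bar k}+\sum_{l,r}R_{j\bar kl\bar r}\varepsilon_r\iota_l$. The symmetry of $R_{j\bar kl\bar r}$ in $j$ and $l$ gives $\sum_j\iota_j\mathcal{R}_{j\bar k}=\sum_j(\Theta+\Ric)_{j\bar k}\iota_j$. Moreover,
$$[\nabla'_j,\nabla_{\bar k}]=\mathcal{R}_{j\bar k}+s(\log|w|^2)_{j\bar k},\qquad
\sum_{j,k}\la\iota_jM_k,\iota_kM_j\ra=|M|^2-|\dbar w|^2.$$
We obtain the usual Bochner--Kodaira identity for the metric $\mu h$:
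\begin{equation}\label{id1}
\frac{\dv(P_2-P_1)}\mu=\sum_{j,k}W_{jk}\big(\Theta_{j\bar k}+\Ric_{j\bar k}
+s(\log|w|^2)_{j\bar k}\big)+|M|^2-|\dbar w|^2-|D|^2.
\end{equation}

Let $\perp$ denote the component orthogonal to $w$. We have $\partial_j\log|w|^2=\alpha_j+\overline{\beta_j}$. Differentiating the definitions of $\alpha_j$ and $\beta_k$ gives
\begin{equation}\label{id2}
H_{j\bar k}:=\partial_{\bar k}\alpha_j-\partial_j\beta_k
=\frac{\la A_j^\perp,A_k^\perp\ra-\la M_k^\perp,M_j^\perp\ra-\la\mathcal{R}_{j\bar k}w,w\ra}{|w|^2},
\end{equation}
and
\begin{equation}\label{id3}
(\log|w|^2)_{j\bar k}=H_{j\bar k}+\partial_j\beta_k+\overline{\partial_k\beta_j}.
\end{equation}
Next, $\sum_j\varepsilon_j\iota_kM_j=M_k-\iota_k\dbar w$ and $\la w,M_k\ra=|w|^2\overline{\beta_k}$. Therefore
\begin{equation}\label{id4}
\frac{\dv P_3}\mu=\sum_{j,k}W_{jk}\partial_j\beta_k+|w|^2|\beta|^2+E,
\end{equation}
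where $E=\sum_k\beta_k\big(\la D,\iota_kw\ra-\la w,\iota_k\dbar w\ra\big)$. Since $W$ is Hermitian, the derivatives of $\beta$ cancel when \eqref{id1}, \eqref{id3} and \eqref{id4} are combined:
\begin{align*}
\frac{\dv Z}\mu={}&\sum_{j,k}W_{jk}(\Theta+\Ric+sH)_{j\bar k}+|M|^2-2s|w|^2|\beta|^2\\
&-2s\re E-|D|^2-|\dbar w|^2.
\end{align*}

The matrix $W/|w|^2$ lies between $0$ and the identity and has trace $q$. Choose the frame so that it is diagonal, with entries $t_j$. The terms $A^\perp$ in \eqref{id2} contribute a non-negative quantity, because $s\geq0$. So \eqref{curv} shows that the sum over $j,k$ above is at least $\kappa|w|^2-s|M^\perp|^2$. Finally, $|M|^2=|M^\perp|^2+|w|^2|\beta|^2$, which gives
$$|M|^2-s|M^\perp|^2-2s|w|^2|\beta|^2\geq(1-2s)|M|^2=(p-1)|M|^2$$
and $|E|\leq|M|(|D|+|\dbar w|)$. The lemma follows.
\end{proof}

Put $V=|w|^{p/2-1}w$ and $\widehat V=V/|V|$. For derivatives in real directions, the chain rule gives
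\begin{equation}\label{chain}
\begin{split}
\mu^{1/2}\nabla w&=\nabla V+\big(\tfrac2p-1\big)\re\la\nabla V,\widehat V\ra\,\widehat V,\\
\mu^{-1/2}\nabla(\mu w)&=\nabla V-\big(\tfrac2p-1\big)\re\la\nabla V,\widehat V\ra\,\widehat V.
\end{split}
\end{equation}
If $V$ is only in $W^{1,2}_{loc}$, we use these formulae to define $M$, $D$, $Q$ and a pointwise value of $\dbar w$ almost everywhere on $\{V\neq0\}$.

\begin{lemma}\label{regular}
Let $w\in L^p_{loc}$ satisfy $\dbar w=0$ and $\vartheta(|w|^{p-2}w)=f$ in the sense of distributions, with $f$ smooth. Then $V\in W^{1,2}_{loc}$. The pointwise values of $\dbar w$ and $\mu D$ are $0$ and $-f$ almost everywhere on $\{V\neq0\}$.
\end{lemma}

\begin{proof}
Work in a small coordinate ball with a holomorphic frame of $F$, and let $(\cdot,\cdot)$ and $\vartheta_0$ be the Euclidean inner product and adjoint. Choose a smooth invertible matrix $B(x)$ such that $|w|^pdV$ is $|Bw|^p$ times Lebesgue measure for all forms $w$. With $u=Bw$ and $a=B^*|u|^{p-2}u\in L^{p'}$, the second equation says that
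\begin{equation}\label{weak}
\int(a,\dbar\zeta)=\int(f_0,\zeta)
\end{equation}
for all compactly supported $\zeta\in W^{1,p}$, where $f_0$ is smooth.

On a smaller ball, $w=\dbar\eta$ with $\eta\in W^{1,p}$ and $\vartheta_0\eta$ smooth. To see this, let $N$ be convolution with the fundamental solution of $\dbar\vartheta_0+\vartheta_0\dbar$, and let $\chi_0$ be a cut-off function equal to $1$ near that ball. The form $\eta_1=\vartheta_0N(\chi_0w)$ is in $W^{1,p}_{loc}$ by the Calder\'on--Zygmund theorem, and $\vartheta_0\eta_1=0$. The difference $w-\dbar\eta_1=\vartheta_0N(\dbar\chi_0\wedge w)$ is smooth and closed near the ball. We add a smooth primitive of it to $\eta_1$.

Let $\chi$ be a cut-off function supported in the smaller ball, and write $\Delta\phi=\Delta_\xi\phi=\phi(\cdot+\xi)-\phi$ for small $\xi\in\cc^d$. The elliptic estimate for $\dbar+\vartheta_0$ gives
$$\|\chi\Delta\eta\|_{W^{1,p}}\lesssim\|\chi\Delta w\|_p+|\xi|.$$
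Taking $\zeta=\Delta_{-\xi}(\chi^2\Delta\eta)$ in \eqref{weak}, we find
$$\int\chi^2(\Delta a,\Delta w)=\int(\Delta f_0,\chi^2\Delta\eta)
-2\int\big(a,\Delta_{-\xi}(\dbar\chi\wedge\chi\Delta\eta)\big),$$
and so
\begin{equation}\label{diff}
\re\int\chi^2(\Delta a,\Delta w)\lesssim|\xi|\,\|\chi\Delta w\|_p+|\xi|^2.
\end{equation}
Put $\sigma=|u|+|u(\cdot+\xi)|$ and $I=\int_{\sigma>0}\chi^2\sigma^{p-2}|\Delta u|^2<\infty$. We use the elementary inequalities
$$\re\big(\Delta(|u|^{p-2}u),\Delta u\big)\gtrsim\sigma^{p-2}|\Delta u|^2,\qquad
|\Delta(|u|^{c-1}u)|\lesssim\sigma^{c-1}|\Delta u|\quad(c>0).$$
Since $B$ is smooth, they imply
$$\sigma^{p-2}|\Delta u|^2\leq C\re(\Delta a,\Delta w)+C'\big(|\xi|\sigma^{p-1}|\Delta u|+|\xi|^2\sigma^p\big).$$
H\"older's inequality gives $\int\chi^2\sigma^{p-1}|\Delta u|\lesssim I^{1/2}$ and $\|\chi\Delta w\|_p\lesssim I^{1/2}+|\xi|$. With \eqref{diff} we get $I\lesssim|\xi|I^{1/2}+|\xi|^2$, that is, $I\lesssim|\xi|^2$. Thus $|u|^{p/2-1}u$, and hence $V$, is in $W^{1,2}_{loc}$.

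At almost every point $x$, the function $V$ is differentiable in the $L^2$ sense \cite[\S6.1]{EG}: its difference from its affine Taylor polynomial has root mean square $o(r)$ on the ball of radius $r$ about $x$. Suppose that $V(x)\neq0$. In a unitary frame, both $w$ and $\mu w$ have the form $\Psi(V)=|V|^{c-1}V$ with $0<c<2$. The first order Taylor remainder of $\Psi$ at $V(x)$ is at most $C_x|V-V(x)|^2$ for all $V$. Hence $w$ and $\mu w$ are differentiable at $x$ in the $L^1$ sense, with derivatives given by \eqref{chain}. Testing the two equations against mollifiers concentrating at $x$ proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{kahler}]
Let $\phi$ be a test form of degree $(0,q)$, and put $f=\vartheta\phi$. Let $\mathcal{N}$ be the closure in $L^{p'}$ of the images under $\vartheta$ of the test forms of degree $(0,q+1)$. Let $v$ be the element of least norm in $\phi+\mathcal{N}$. Then $\vartheta v=f$, and $\int\la\omega,v\ra=\int\la\omega,\phi\ra$ because $\omega$ is closed. By minimality, $w=|v|^{p'-2}v\in L^p$ annihilates $\mathcal{N}$, so $\dbar w=0$. As $v=|w|^{p-2}w$, Lemma~\ref{regular} applies to $w$, and $V\in L^2\cap W^{1,2}_{loc}$.

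Let $\chi$ be a test function with $0\leq\chi\leq1$, and $\delta>0$. For any \emph{smooth} section $V$ and its associated form $w$, multiply the inequality of Lemma~\ref{bochner} by $\chi^2\theta(|V|/\delta)$ and integrate. Since $|Z|\lesssim|V||\nabla V|$ by \eqref{chain}, we get
\begin{align*}
\int\chi^2\theta\big(\tfrac{|V|}\delta\big)\big(\kappa|V|^2+\mu Q\big)
\leq{}&C\int\chi|d\chi|\,\theta\big(\tfrac{|V|}\delta\big)|V|\,\mu^{1/2}(|M|+|D|)\\
&+C\int\chi^2\theta'\big(\tfrac{|V|}\delta\big)|\nabla V|^2.
\end{align*}
By \eqref{chain}, each integrand is a continuous function of $(x,V,\nabla V)$ bounded by a multiple of $|V|^2+|\nabla V|^2$. So the inequality extends by approximation to $W^{1,2}_{loc}$, and in particular to our $V$.

Let $\delta\to0$. The last integral is taken over $\{\delta\leq|V|\leq2\delta\}$ and tends to zero. Using $\dbar w=0$, we obtain for $0<\epsilon<p-1$
\begin{align*}
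\kappa\int\chi^2|V|^2\leq{}&\int_{V\neq0}\chi^2\mu\Big((1+\epsilon)|D|^2+(2-p)|M||D|-(p-1-\epsilon)|M|^2\Big)\\
&+C_\epsilon\int|d\chi|^2|V|^2.
\end{align*}
Maximise the first integrand over $|M|$. By completeness we may let $\chi\to1$ with $\sup|d\chi|\to0$, and then we let $\epsilon\to0$. Since $1+\frac{(2-p)^2}{4(p-1)}=\frac{pp'}4$ and $\mu D=-f$, the result is
$$\kappa\|w\|_p^p\leq\frac{pp'}4\int|f|^2|w|^{2-p}\leq\frac{pp'}4\|f\|_{p'}^2\|w\|_p^{2-p}.$$
As $\|v\|_{p'}=\|w\|_p^{p-1}$, we conclude that
$$\Big|\int\la\omega,\phi\ra\Big|\leq\|\omega\|_p\|v\|_{p'}
\leq\sqrt{\frac{pp'}{4\kappa}}\;\|\omega\|_p\|\vartheta\phi\|_{p'}.$$
The Hahn--Banach theorem now gives $\lambda$.
\end{proof}

\begin{corollary}\label{stein}
Let $Y$ be a Stein manifold with the metric induced by a holomorphic immersion $z:Y\to B_R\subset\cc^n$, and suppose that $\frac p2\Theta+\Ric\geq0$. Every $\dbar$-closed $\omega\in L^p_{0,q}(Y,F)$ equals $\dbar\lambda$ for a form with $\|\lambda\|_p\leq R\sqrt{ep'/(2q)}\,\|\omega\|_p$.
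\end{corollary}

\begin{proof}
Assume that the ball is centred at $0$. Choose a proper holomorphic map $\Phi$ from $Y$ to a Euclidean space, and put $\psi=|z|^2+\epsilon|\Phi|^2$. The metric $g_\epsilon=(\psi_{j\bar k})$ is complete. It is induced by an immersion, so its bisectional curvature is non-positive. With $c=p/(2R^2)$, define a metric $h_\epsilon$ on $F$ by
$$h_\epsilon^{p/2}\,dV_{g_\epsilon}=e^{-c\psi}\,h^{p/2}\,dV_g.$$
Then $\frac p2\Theta(h_\epsilon)+\Ric(g_\epsilon)\geq c\,g_\epsilon$, so \eqref{curv} holds with $\kappa=cq$. The new norm of $\omega$ is at most the old one, because $g_\epsilon\geq g$. Theorem~\ref{kahler} gives solutions $\lambda_\epsilon$. The metrics converge locally uniformly as $\epsilon\to0$, so a subsequence converges weakly in $L^p_{loc}$ to a solution $\lambda$ with
$$\big\|e^{-c|z|^2/p}\lambda\big\|_p\leq R\sqrt{p'/(2q)}\,\|\omega\|_p.$$
It remains to note that $c|z|^2/p\leq\frac12$.
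\end{proof}

\section{$L^p$-Estimates on Singular Varieties}\label{section:singular}

Let $\Sigma\subset\Omega\subset B_R$ be as in Theorem~\ref{estimates}, and let $\nu$ be the normalisation map. Denote by $\Sigma^\circ$ the set of smooth points of the normalisation at which $\nu$ is an immersion. Its points are the smooth local branches of $\Sigma$. We give it the induced metric, and identify $\Sigma^*$ with the complement of the nowhere dense analytic set $\Sigma^\circ\cap\nu^{-1}(\Sing\Sigma)$. Write this set as $S_1\cup S_2$, where $S_1$ is a hypersurface and $S_2$ has codimension at least two. Both are empty if $\Sigma$ is normal. For a surjective linear map $\pi:\cc^n\to\cc^d$, put
$$\tau_\pi=\nu^*(d\pi_1\wedge\dots\wedge d\pi_d),\qquad
Y_\pi=\{y\in\Sigma^\circ:\tau_\pi(y)\neq0\}.$$

The next lemma is the analytic counterpart of the affineness of the complement of a ramification locus \cite{dJ}, and is closely related to the results of \cite{GR} on thin boundary sets. We give a direct proof.

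\begin{lemma}\label{polar}
The manifolds $Y_\pi$ and $Y_\pi\setminus S_1$ are Stein.
\end{lemma}

\begin{proof}
The map $\pi\nu$ makes $Y_\pi$ a Riemann domain over $\cc^d$. The derivatives $\partial^\alpha\nu$ in these coordinates are holomorphic, and they separate points because they determine the branch. We must prove holomorphic convexity.

Let $C\subset Y_\pi$ be compact, and let $(y_k)$ be a sequence in its holomorphic hull. The Cauchy estimates $|\partial^\alpha\nu_i|\leq c\,\alpha!\,r^{-|\alpha|}$ hold on $C$ for some $c,r>0$, hence also at each $y_k$. So the Taylor series of $\nu$ at $y_k$ defines a holomorphic map $\sigma_k$ on the polydisc of radius $r$ about $\pi\nu(y_k)$. The derivatives of these maps are uniformly bounded on the polydiscs of radius $r/2$.

The points $\nu(y_k)$ lie in the $\cO(\Omega)$-hull of $\nu(C)$, so we may assume that they converge to a point $x\in\Sigma$. For a small fixed polydisc $U$ about $\pi(x)$ and all large $k$, we have $\sigma_k(U)\subset\Omega$. By the identity theorem, $\sigma_k(U)\subset\Sigma$ and $\pi\sigma_k$ is the identity. Thus $\sigma_k(U)$ is an irreducible component of $\Sigma\cap\pi^{-1}(U)$. The family of components is locally finite at $x$, so a subsequence of the $\sigma_k|_U$ is constant. This section lifts to a continuous map $U\to Y_\pi$ which sends $\pi\nu(y_k)$ to $y_k$. Hence $(y_k)$ has a convergent subsequence, and $Y_\pi$ is Stein.

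The complement of a hypersurface in a Stein manifold is Stein \cite{DG}, which gives the second assertion.
\end{proof}

We also need two removability statements of a standard kind; compare \cite{Ru1}.

\begin{lemma}\label{remove}
Let $U\subset\cc^d$ be a domain.
\begin{enumerate}
\item[(a)] A form in $L^{4/3}_{loc}(U)$ which is $\dbar$-closed outside an analytic set of codimension at least two is $\dbar$-closed on $U$.
\item[(b)] Let $0\neq f\in\cO(U)$ and $1<p\leq2$. If $\omega$ and $|\lambda|^p|f|^{p-2}$ are locally integrable on $U$, and $\dbar\lambda=\omega$ on $\{f\neq0\}$, then $\dbar\lambda=\omega$ on $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Removing one smooth stratum at a time, we may assume that the set is $\{z'=0\}$, where $z'$ consists of at least two coordinates. The differentials of $\theta(|z'|/\delta)$ are bounded in $L^4_{loc}$, and their supports shrink to a null set. So their products with the given form tend to zero in $L^1_{loc}$.

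(b) It suffices to show that $|\lambda|\,|d\theta(|f|/\delta)|\to0$ in $L^1_{loc}$. Let $T_\delta$ be the part of a fixed compact set where $\delta\leq|f|\leq2\delta$. Then
$$\int_{T_\delta}|\lambda|\frac{|df|}{|f|}\leq
\Big(\int_{T_\delta}|\lambda|^p|f|^{p-2}\Big)^{1/p}
\Big(\int_{T_\delta}\frac{|df|^{p'}}{|f|^2}\Big)^{1/p'}.$$
The first factor tends to zero. Since $p'\geq2$, the last integrand is at most a constant times the Laplacian of $\log(|f|^2+\delta^2)$. These subharmonic functions are bounded in $L^1_{loc}$, so their Laplacians have locally bounded mass.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{estimates}]
The form $\omega$ is closed on $\Sigma^\circ\setminus S_1$. This is trivial if $\Sigma$ is normal, and follows from Lemma~\ref{remove}(a) if $p\geq\frac43$.

Let $A$ be a $d\times n$ matrix with independent standard complex Gaussian entries, and put $\pi=(AA^*)^{-1/2}A$. The rows of $\pi$ are orthonormal, so $|\tau_\pi|\leq1$. By unitary invariance, for every $y\in\Sigma^\circ$ the variable $|\tau_\pi(y)|$ has the distribution of $|\det A'|/\det(AA^*)^{1/2}$, where $A'$ consists of the first $d$ columns. By Gram--Schmidt, $|\det A'|$ is distributed as the product of the lengths of independent Gaussian vectors in $\cc^1,\dots,\cc^d$. Its negative moments of order less than $2$ are therefore finite. H\"older's inequality shows that
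$$\gamma:=\mathbb{E}\,|\tau_\pi(y)|^{-1}<\infty,$$
and this number depends only on $n$ and $d$. By Jensen's inequality and Fubini's theorem, we can fix $\pi$ so that $\tau_\pi$ vanishes identically on no component of $\Sigma^\circ$ and
\begin{equation}\label{average}
\int_{\Sigma^*}|\omega|^p|\tau_\pi|^{p-2}dV_\Sigma\leq\gamma^{2-p}\|\omega\|_p^p.
\end{equation}

The manifold $Y=Y_\pi\setminus S_1$ is Stein by Lemma~\ref{polar}. On it, multiply the induced metric of $F=K^m$ by $|\tau_\pi|^{-2t}$, where $t=\frac2p-1$. The $p$-th power of the new $L^p$-norm of $\omega$ is the left side of \eqref{average}. Since $\tau_\pi$ is a holomorphic frame of $K$ on $Y$, the new curvature is $\Theta=(m-t)(-\Ric)$. We have $\Ric\leq0$ and $m\geq\frac4p-1$, so
$$\frac p2\,\Theta+\Ric=\frac{mp+p-4}2\,(-\Ric)\geq0.$$
Corollary~\ref{stein} gives a solution of $\dbar\lambda=\omega$ on $Y$ with
$$\int_Y|\lambda|^p|\tau_\pi|^{p-2}dV_\Sigma\leq
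\gamma^{2-p}R^p\Big(\frac{ep'}{2q}\Big)^{p/2}\|\omega\|_p^p.$$
By Lemma~\ref{remove}(b), the equation holds across the zeros of $\tau_\pi$ in $\Sigma^*$. Finally, \eqref{bound} follows from $|\tau_\pi|\leq1$.
\end{proof}

\section{Untwisted Forms and a Vanishing Theorem}\label{final}

Theorem~\ref{main} shows that, for the induced metric, the twist by $K^m$ cannot be omitted. It can be traded for a change in the norm of the anti-holomorphic differentials.

Let $\widehat\Sigma$ be the Nash blow-up of a Hermitian complex space $\Sigma$. Locally it is the closure of the graph of the Gauss map from $\Sigma^*$ to the Grassmannian of $d$-planes in $\cc^n$. The bundle of $(r,0)$-forms on $\Sigma^*$ extends to a holomorphic vector bundle on $\widehat\Sigma$, and its metric extends continuously. Fix a Hermitian metric on $\widehat\Sigma$. Measure the holomorphic differentials of an $(r,q)$-form on $\Sigma^*$ with the metric of $\Sigma$, measure its anti-holomorphic differentials with the metric of $\widehat\Sigma$, and integrate against $dV_\Sigma$. As in Definition~\ref{def}, we get fine sheaves $\widehat\cL^{r,q}_p$ on $\widehat\Sigma$. For $q=0$ the norm is the ordinary $L^p$-norm on $\Sigma$.

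\begin{theorem}\label{nash}
Let $0\leq r\leq d$. If $\frac43\leq p\leq2$, or if $\Sigma$ is normal and $1<p\leq2$, then $(\widehat\cL^{r,\bullet}_p,\dbar)$ is a fine resolution of a coherent sheaf on $\widehat\Sigma$, namely the sheaf of holomorphic $r$-forms on $\Sigma^*$ which are locally in $L^p$. For each $p\notin[\frac43,2]$, exactness fails on some $\Sigma$.
\end{theorem}

\begin{proof}
Trivialising the extended bundle, we may take $r=0$. The resolution used in \eqref{sheaf} factors through $\widehat\Sigma$, and the same computation with $m=0$ proves coherence.

Fix $(x,T)\in\widehat\Sigma$, embed a neighbourhood of $x$ in a ball, and let $\pi$ be the orthogonal projection onto $T$. The planes which are graphs over $T$ form a chart $\cc^{d(n-d)}$ of the Grassmannian. The map $\nu$ and the Gauss map define an immersion $z:Y_\pi\to\cc^n\times\cc^{d(n-d)}$. For a small ball $B$ about $(x,T)$, the manifold $Y=z^{-1}(B)\setminus S_1$ is Stein by Lemma~\ref{polar}, and $Y\setminus S_2$ is the part of $\Sigma^*\subset\widehat\Sigma$ lying in $B$.

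Give $Y$ the metric $g$ induced by $z$. Give the trivial bundle the metric $h$ for which $h^{p/2}dV_g$ is the measure $|\tau_\pi\wedge\overline{\tau_\pi}|$. Then $\frac p2\Theta+\Ric=0$. This measure is comparable to $dV_\Sigma$ on $Y$, since the tangent planes stay close to $T$. Exactness now follows from Lemma~\ref{remove}(a) and Corollary~\ref{stein}.

The first and third examples of Section~\ref{section:main} prove the last statement. In the third one, \eqref{flat} shows that the sheets over $G_r$ converge to a single point of $\widehat\Sigma$, and that both metrics are uniformly comparable to the Euclidean metric in $x$ on these sheets. So the argument applies unchanged at that point.
\end{proof}

Condition \eqref{curv} also has content on projective manifolds, where it can hold although $F-K$ is not nef.

\begin{theorem}\label{vanishing}
Let $X$ be a projective manifold, $H$ a very ample line bundle, $L$ a line bundle, and $q\geq1$. If $L-t\big(K_X+(q+1)H\big)$ is ample for some $t\in[0,1]$, then $H^q(X,K_X+L)=0$. In particular,
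$$H^q(X,2K_X+lH)=0\qquad\hbox{for all }l\geq q+2.$$
\end{theorem}

The bound is sharp, as $X=\pp^q$ and $l=q+1$ show. The bound supplied by \cite{PoS}, which holds more generally for ample and globally generated $H$, is $l\geq\dim X+2$.

\begin{proof}
Ampleness is an open condition, so we may take $t<1$ and rational. Put $p=2/(1+t)$, so that $s=pt/2$. Let $g$ be the induced Fubini--Study metric, normalised as the curvature of $H$. Curvature decreases on submanifolds, so $R_{j\bar jl\bar l}\leq1+\delta_{jl}$ and
$$\sum_{j,l}t_jt_lR_{j\bar jl\bar l}\leq q(q+1).$$
Choose a metric on $L$ such that $\Theta_L+t\Ric-t(q+1)g$ is positive. For $F=K_X+L$ we have $\frac p2\Theta+\Ric=\frac p2(\Theta_L+t\Ric)$, so \eqref{curv} holds with some $\kappa>0$. By Theorem~\ref{kahler}, every smooth closed $F$-valued $(0,q)$-form is $\dbar$ of a current. Hence its Dolbeault class is zero.
\end{proof}

\end{document}
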